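\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\IBr}{IBr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
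\DeclareMathOperator{\cont}{cont}
\DeclareMathOperator*{\lcm}{lcm}

\begin{document}
\title{Local determination of $p$-adic Schur indices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20C20, Secondary 20C15, 16K50}
\keywords{Schur index, Brauer group, Turull's conjecture,
  generalized decomposition numbers, chains of $p$-subgroups}

\begin{abstract}
  We show that Schur indices over $\Q_p$ are governed by $p$-local
  subgroups in every finite group.
  For odd $p$, we give a formula for the Schur index of an arbitrary
  irreducible character in terms of generalized decomposition numbers
  and fields of values.
  For all $p$ and all $p$-blocks, we prove that the number of characters
  whose Schur index is divisible by a given prime power $q>1$ has vanishing
  alternating sum over chains of $p$-subgroups.
  This identity is predicted by Turull's refinement of Dade's conjecture.
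\end{abstract}
\maketitle

\section{Introduction}
Turull has conjectured that the correspondences predicted by the
conjectures of McKay, Alperin--McKay and Dade can be chosen to preserve
fields of values and Schur indices over $\Q_p$~\cite{Tu08,Tu17}.
The Brauer-Clifford group~\cite{Tu09} carries this kind of information
from a normal subgroup to the whole group, and Ladisch's corestriction
map~\cite{La} allows equalities in it to be tested one prime at a time.
By means of Clifford theory, Turull proved his conjectures for
$p$-solvable groups~\cite{Tu13,Tu17}.
For other groups, they have been verified in particular families,
such as blocks with cyclic defect groups~\cite{KL}.
Our aim is to prove a part of these conjectures for all blocks of all
finite groups. The classification of finite simple groups is not used.

Let $B$ be a $p$-block of a finite group $G$.
For a chain $\sigma=(1=P_0<P_1<\dots<P_r)$ of $p$-subgroups,
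set $\abs{\sigma}=r$, let $G_\sigma$ be its stabilizer, and let $B_\sigma$ be
the sum of the blocks of $G_\sigma$ which induce to $B$.
Sums over $\sigma$ always run over representatives of the $G$-classes of chains.
Write $m(\chi)$ for the Schur index of $\chi$ over $\Q_p$.
After summation over the defects of the characters, Turull's refinement of
Dade's conjecture predicts that
\begin{equation}\label{eq:turull}
  \sum_\sigma (-1)^{\abs{\sigma}}
  \abs{\{\chi\in\Irr(B_\sigma)\mid \Q_p(\chi)=K,\ m(\chi)=m\}}=0
\end{equation}
for all $K$ and $m$, whenever $B$ has positive defect.

Our main result (Theorem~\ref{t:main}) gives
\begin{equation}\label{eq:main}
  \sum_\sigma (-1)^{\abs{\sigma}}
  \abs{\{\chi\in\Irr(B_\sigma)\mid m(\chi)_\ell=q\}}=0
\end{equation}
for every prime $\ell$ and every power $q>1$ of $\ell$.
Here $m_\ell$ is the $\ell$-part of $m$.
If $p=2$ or $p$ is a Fermat prime, then $m(\chi)$ is a power of $2$,
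so \eqref{eq:main} treats each Schur index $m>1$ separately.
The theorem also keeps track of fields and Brauer classes.
For $p=2$ it proves~\eqref{eq:turull} whenever $K$ is ramified or $m\neq 1$,
and it shows that the remaining cases are equivalent to the Galois version
of Alperin's weight conjecture.

For odd $p$ we can say which characters have which Schur index.
Let $c=(u,\phi)$ be a column of the generalized decomposition matrix
$(d_{\chi c})$, so that $u$ is a $p$-element and $\phi\in\IBr(C_G(u))$.
Choose $\psi\in\IBr(N_G(\langle u\rangle))$ over $\phi$ and set
\[ m(c)=\abs{\Q_p(\psi):\Q_p(\psi_{C_G(u)})}. \]
Galois automorphisms permute the columns, so $c$ has a field of
definition $K_c$. We prove for every $\chi\in\Irr(G)$ that
\begin{equation}\label{eq:formula}
  m(\chi)=\lcm_{c}\
  \frac{m(c)}{\gcd\bigl(m(c),\ \cont(d_{\chi c})\,\abs{K_c(\chi):K_c}\bigr)}.
\end{equation}
Here $\cont(d)$ is the largest rational integer dividing the algebraic
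integer $d$, and $\cont(0)=0$.
Moreover, each value of $m(\,\cdot\,)_\ell$ occurs equally often among the
characters and the columns of a block.
For cyclic defect groups, Benard~\cite{Be} proved that
$m(\chi)=\abs{\Q_p(\chi,\phi):\Q_p(\chi)}$ for a modular constituent $\phi$
of $\chi$. Formula~\eqref{eq:formula} is an answer of the same kind for
arbitrary defect groups.

We do not obtain Turull's conjectures in full.
Our counts do not separate characters by height, and they treat one prime
$\ell$ at a time.
The comparison with the Brauer correspondent for abelian defect groups
(Corollary~\ref{c:abelian}) is conditional on a form of the weight conjecture.

The relation between Schur indices and ordinary decomposition numbers is
classical~\cite[\S IV.9]{Fe}.
That multiplicities modulo $\ell$ detect the $\ell$-parts of Brauer classes
appears, in another language, in work of Tabuada and Van den Bergh~\cite{TV}.
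We use the diagonal $p$-permutation bimodules studied by
Bouc and Y\i lmaz~\cite{BY}, and the cancellation of chains due to
Kn\"orr and Robinson~\cite{KR}.
Our Theorem~\ref{t:chains} is an analogue of a theorem of
Boltje, Bouc and Y\i lmaz~\cite{BBY}, who have an algebraically closed
residue field and coefficients of characteristic zero.
To see Schur indices, both assumptions must be dropped.

After a review of Brauer classes, we attach such a class to each column
and prove~\eqref{eq:formula}.
We then turn to bimodules, and prove the main result in the last section.

\section{Review of Brauer classes}
Modules are right modules, and maps act on the right.
Let $L$ be the field generated over $\Q_p$ by the $\abs{G}$th roots of unity,
with valuation ring $\cO$ and residue field $\kappa$.
Both $L$ and $\kappa$ are splitting fields for all subgroups of $G$.
We identify $\kappa^*$ with the group $\mu$ of $p'$-roots of unity in $L$,
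so that ordinary and Brauer characters take values in $L$.
The group $\Gamma=\Gal(L/\Q_p)$ is abelian.
The letters $F$ and $K$ denote fields between $\Q_p$ and $L$.

We write Brauer groups additively, and $\alpha_F$ denotes the restriction of
$\alpha\in\Br(K)$ to $F\supseteq K$.
The Hasse invariant identifies $\Br(K)$ with $\Q/\Z$.
It is preserved by field automorphisms over $\Q_p$, restriction to $F$
multiplies it by $\abs{F:K}$, and the index of a class equals its
order~\cite[Chapter~XIII]{Se}.
If a central simple algebra of degree $r$ has a module of dimension $ar$,
then its index divides $a$.

An irreducible character $\chi$ determines a simple component of the group
algebra over $\Q_p(\chi)$. Its class $[\chi]\in\Br(\Q_p(\chi))$ has order
$m(\chi)$. This order divides $p-1$ when $p$ is odd, and divides $2$ when
$p=2$~\cite{Ya}.

An extension $1\to L^*\to E\to\Gal(L/F)\to 1$ which induces the Galois action
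on $L^*$ defines a crossed product algebra.
Let $[E]$ be the class of the opposite algebra.
This identifies $H^2(\Gal(L/F),L^*)$ with the group $\Br(L/F)$ of classes
split by $L$. By the remark on modules, we have:
\begin{equation}\label{eq:dim}
  \parbox{0.82\textwidth}{if $E$ acts semilinearly on $L^a$, with $L^*$ acting
  by scalar multiplication, then $a[E]=0$.}
\end{equation}
Suppose that the $LG$-module $V$ affords $\chi\in\Irr(G)$ and that
$\Q_p(\chi)\subseteq F$. The semilinear bijections of $V$ which commute with
$FG$ form such an extension $E_\chi$.
Its crossed product is the centralizer of the image of $FG$ in $\End_F(V)$,
and so $[E_\chi]=[\chi]_F$.

We need two elementary lemmas.
Suppose that a group permutes the rows and the columns of a matrix
$A=(a_{ij})$. We call $A$ \textbf{invariant} if $a_{i^gj^g}=a_{ij}$ for all $g$.
For a subgroup $\Delta$, let $A^\Delta$ be the submatrix on the rows and columns
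fixed by $\Delta$. The first assertion below is the Brauer construction for
permutation modules~\cite{Br}.

\begin{lemma}\label{l:matrix}
  Let $\Lambda$ be a finite abelian $\ell$-group, and let $A$, $A'$ be composable
  $\Lambda$-invariant matrices over a field of characteristic $\ell$.
  \begin{enumerate}
  \item[(i)] We have $(AA')^\Delta=A^\Delta A'^{\Delta}$ for all $\Delta\leq\Lambda$.
  \item[(ii)] If $A$ is invertible, then for every row $i$ there is a column $j$
        with $\Lambda_j=\Lambda_i$ and $a_{ij}\neq 0$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  If $i$ and $k$ are fixed by $\Delta$, the terms of $\sum_j a_{ij}a'_{jk}$ are
  constant on $\Delta$-orbits. Nontrivial orbits contribute zero, which gives~(i).

  For (ii), take $A'=A^{-1}$ and $\Delta=\Lambda_i$.
  The orbit $\Omega$ of $i$ is fixed pointwise by $\Delta$, so (i) yields
  \[ 1=\sum_{j\colon \Lambda_j\geq\Delta} a_{ij}\sum_{k\in\Omega}a'_{jk}. \]
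  If $\Lambda_j>\Delta$, then $\Lambda_j/\Delta$ acts freely on $\Omega$, and the
  inner sum is zero.
\end{proof}

Consider pairs $(K,\alpha)$ with $\alpha\in\Br(L/K)$.
For an $\ell$-subgroup $\Delta\leq\Gamma$ and $\beta\in\Br(L/L^\Delta)$, let
$f_{\Delta,\beta}$ be the characteristic function of the set of pairs with
$K\subseteq L^\Delta$ and $\alpha_{L^\Delta}=\beta$.

\begin{lemma}\label{l:invert}
  Let $q>1$ be a power of $\ell$. The characteristic function of the set of pairs
  $(K,\alpha)$ such that the order of $\alpha$ has $\ell$-part $q$ is an integral
  combination of the $f_{\Delta,\beta}$ with $\beta\neq0$.
\end{lemma}
\begin{proof}
  Define $g_{\Delta,\beta}$ like $f_{\Delta,\beta}$, with the additional condition
  that $\Delta$ be the Sylow $\ell$-subgroup of $\Gal(L/K)$.
  Then $f_{\Delta,\beta}$ is the sum of the $g_{\Delta',\beta'}$ such that
  $\Delta'\geq\Delta$ and $\beta'$ restricts to $\beta$.
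  If $\beta\neq 0$, then all these $\beta'$ are nonzero.
  By downward induction on $\Delta$, each $g_{\Delta,\beta}$ with $\beta\neq0$ is a
  combination as required.
  Restriction to an extension of $\ell'$-degree preserves the $\ell$-part of the
  order, and $\Br(L/L^\Delta)$ is an $\ell$-group.
  So the function in question is the sum of the $g_{\Delta,\beta}$ with $\beta$ of
  order $q$.
\end{proof}

\section{The Brauer class of a column}
In this section and the next, $p$ is odd.
Let $u\in G$ be a $p$-element, $C=C_G(u)$ and $N=N_G(\langle u\rangle)$.
Then $N/C$ is cyclic.
Let $\phi\in\IBr(C)$ be afforded by the $\kappa C$-module $S$, and let $P$ be the
projective cover of $S$ over $\cO C$.
If $V$ affords $\chi\in\Irr(G)$, and $V_\eps$ is the $\eps$-eigenspace of $u$,
then the generalized decomposition number is
\begin{equation}\label{eq:gdn}
  d^u_{\chi\phi}=\sum_\eps \eps\,\dim_L\Hom_{\cO C}(P,V_\eps).
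\end{equation}
A \textbf{column} is a $G$-class $c$ of pairs $(u,\phi)$, and we write
$d_{\chi c}=d^u_{\chi\phi}$.
The column belongs to the block of $G$ induced by the block of $\phi$.
By theorems of Brauer~\cite[Chapter~5]{Na}, the matrix $\mathbf D=(d_{\chi c})$ is
square, and $d_{\chi c}=0$ unless $\chi$ and $c$ belong to the same block.
Moreover, $\overline{\mathbf D}{}^{\,t}\mathbf D$ is the direct sum of the Cartan
matrices of the groups $C_G(u)$. Hence $\det\mathbf D$ divides a power of $p$.

Let $\gamma\in\Gamma$, and choose an integer $t$ such that $(\eps^t)^\gamma=\eps$
for all roots of unity $\eps\in L$ of $p$-power order.
We let $x=(g,\gamma)\in G\times\Gamma$ act on pairs by
\[ (u,\phi)^x=\bigl((u^t)^g,\phi^x\bigr),
   \qquad\text{where } \phi^x(y^g)=\phi(y)^\gamma. \]
Then $\Gamma$ permutes the columns.
Since $(d^{u^t}_{\chi\phi})^\gamma=d^u_{\chi\phi}$ by~\eqref{eq:gdn}, we have
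$\chi^\gamma(u^ts)=\sum_\phi d^u_{\chi\phi}\phi^\gamma(s)$ for $p$-regular $s\in C$.
This says that $\mathbf D$ is $\Gamma$-invariant.

Let $c$ be the class of $(u,\phi)$, and let $K_c$ be the fixed field of its
stabilizer $\Gamma_c$. The stabilizer $Y$ of $(u,\phi)$ in $G\times\Gamma$ lies in
$N\times\Gamma$, and we have an exact sequence
\[ 1\to C\to Y\to\Gamma_c\to 1. \]
The group $Y$ acts on $\cO C$ and $\kappa C$, by conjugation on $C$ and by Galois
action on the coefficients.
For each $x\in Y$ there is an additive bijection $\tau$ of $S$ with
\begin{equation}\label{eq:semi}
  (sa)\tau=(s\tau)a^x\qquad(s\in S,\ a\in\cO C),
\end{equation}
and $\tau$ is unique up to a scalar.
The pairs $(x,\tau)$ form a group. The pairs $(y,\,s\mapsto sy)$ with $y\in C$
form a normal subgroup, and the factor group is an extension
\[ 1\to\mu\to E_c\to\Gamma_c\to1. \]

\begin{defi}
  The \textbf{Brauer class} $[c]\in\Br(L/K_c)$ is the image of the class of $E_c$
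  under the map $H^2(\Gamma_c,\mu)\to H^2(\Gamma_c,L^*)$.
\end{defi}

Thus $[c]$ is the Clifford obstruction of $\phi$ with Galois action, lifted to
characteristic zero. Its order is prime to $p$.

\begin{prop}\label{p:order}
  Let $\psi\in\IBr(N)$ lie over $\phi$. Then $[c]$ has order
  \[ m(c)=\abs{\Q_p(\psi):\Q_p(\psi_C)}. \]
\end{prop}
\begin{proof}
  If $u=1$, then $S$ can be realized over the residue field of $K_c=\Q_p(\phi)$,
  so $E_c$ splits, and $m(c)=1$. Assume that $u\neq1$.

  For $\Delta\leq\Gamma$, the map $H^2(\Delta,\mu)\to H^2(\Delta,L^*)$ is injective.
  Indeed, $L^*/\mu$ is an extension of $\Z$ by the pro-$p$ group of principal
  units, so $H^1(\Delta,L^*/\mu)$ is a $p$-group, while $H^2(\Delta,\mu)$ is a
  $p'$-group.

  Let $I\leq\Gamma$ be the inertia group of $L/\Q_p$.
  It acts trivially on $\kappa$ and transitively on the generators of
  $\langle u\rangle$. Therefore $\Gamma_cI$ is the stabilizer of the $N$-orbit of
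  $\phi$. In other words, $\Q_p(\psi_C)$ is the maximal unramified subfield of $K_c$.
  Let $Y_0$ be the preimage of $I\cap\Gamma_c$ in $Y$.
  Its projection to $G$ has image $T=N_\phi$.
  The kernel is central in $Y$, and it is a $p$-group because $u\neq1$.

  As $T/C$ is cyclic, we have $\psi=\theta^N$ for a unique extension $\theta$ of
  $\phi$ to $T$. For $x=(g,\gamma)\in Y$, the Clifford correspondence shows that
  $\psi^\gamma=\psi$ if and only if $\theta^x=\theta$.
  Any two extensions of $\phi$ differ by a linear character of $T/C$ of order
  dividing $p-1$. Such characters are $Y$-invariant, so all extensions have the
  same stabilizer in $Y$.

  Now let $F\subseteq L$ be unramified over $K_c$, let $\Delta=\Gal(L/F)$, and let
  $Y_\Delta\geq Y_0$ and $E_\Delta$ be the preimages of $\Delta$ in $Y$ and $E_c$.
  We claim that $[c]_F=0$ if and only if $\Delta$ fixes $\psi$.

  If $[c]_F=0$, then $E_\Delta$ splits, so the action of $C$ on $S$ extends to a
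  semilinear action of $Y_\Delta$.
  Here $Y_0$ acts linearly, and its central $p$-subgroups act trivially.
  We obtain a $Y_\Delta$-invariant extension of $\phi$ to $T$, and so $\Delta$
  fixes $\psi$.

  Conversely, suppose that $Y_\Delta$ fixes $\theta$, and let $T$ act on $S$ with
  Brauer character $\theta$. For $x\in Y_\Delta$, the maps $\tau$ then
  satisfy~\eqref{eq:semi} also for $a\in\cO T$, since they are unique up to scalars.
  So the action of $Y_0$ through $T$ defines a normal subgroup of $E_\Delta$ which
  maps isomorphically onto $I\cap\Gamma_c$.
  The factor group is an extension of $\Gal(\kappa/\kappa_F)$ by $\kappa^*$, where
  $\kappa_F$ is the residue field of $F$.
  It splits because $\Br(\kappa_F)=0$, and hence $E_\Delta$ splits.
  The claim follows.

  Thus $F$ splits $[c]$ if and only if $m(c)$ divides $\abs{F:K_c}$.
  Taking $F=K_c(\psi)$, we see that the order $r$ of $[c]$ divides $m(c)$.
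  The subfield of $K_c(\psi)$ of degree $r$ over $K_c$ also splits $[c]$,
  and so $r=m(c)$.
\end{proof}

\begin{prop}\label{p:divides}
  Let $\chi\in\Irr(G)$, let $c$ be a column, and let $F\supseteq K_c(\chi)$.
  Then the order of $[\chi]_F-[c]_F$ divides $\cont(d_{\chi c})$.
\end{prop}
\begin{proof}
  By~\eqref{eq:gdn}, it suffices to show that this order divides the dimension of
  $W=\Hom_{\cO C}(P,V_\eps)$ for each $\eps$.
  The order is prime to $p$. Its $\ell$-part does not change when we replace $F$
  by the fixed field of the Sylow $\ell$-subgroup of $\Gal(L/F)$.
  So we may assume that $\Delta=\Gal(L/F)$ is a $p'$-group.
  Define $Y_\Delta$ and $E_\Delta$ as in the last proof.

  We first lift $E_\Delta$ from $S$ to $P$.
  Form the group of pairs $(x,\tau)$, where $x\in Y_\Delta$ and $\tau$ is an additive
  bijection of $P$ satisfying~\eqref{eq:semi}, and factor out $C$ as before.
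  Every $x$ occurs, by uniqueness of projective covers.
  The resulting profinite group $\widetilde E$ maps onto $E_\Delta$, and the kernel
  is the pro-$p$ group $1+J(\End_{\cO C}P)$.
  Since $E_\Delta$ is a finite $p'$-group, the Schur--Zassenhaus theorem gives a
  complement. It contains the scalars $\mu$, which form a normal $p'$-subgroup of
  $\widetilde E$. We identify $E_\Delta$ with this complement.

  Let $(x,\tau)$ represent an element of $E_\Delta$, where $x=(g,\gamma)$, and let
  $\rho\in E_\chi$ be $\gamma$-semilinear.
  The map $\rho g$ on $V$ satisfies~\eqref{eq:semi} for $x$.
  It preserves $V_\eps$: with $t$ as above we have $gu=u^tg$, so for $v\in V_\eps$,
  \[ (v\rho g)u=(vu^t)\rho g=(\eps^t)^\gamma\,v\rho g=\eps\,v\rho g. \]
  Therefore
  \[ h\mapsto\tau^{-1}h\rho g \]
  is a $\gamma$-semilinear bijection of $W$.
  It does not depend on the representative $(x,\tau)$, since $h$ commutes with $C$.
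  This defines an action of the fibre product $E_\chi\times_\Delta E_\Delta$ on $W$,
  in which $(a,b)\in L^*\times\mu$ acts as the scalar $ab^{-1}$.
  So an extension with class $[\chi]_F-[c]_F$ acts on $W$, and the result follows
  from~\eqref{eq:dim}.
\end{proof}

\section{Schur indices and decomposition numbers}
For a prime $\ell\neq p$, reduce the entries of $\mathbf D$ modulo a maximal ideal
over $\ell$ in the ring of algebraic integers.
We get an invertible, $\Gamma$-invariant matrix $\mathbf D_\ell$ over a field of
characteristic $\ell$.

\begin{thm}\label{t:formula}
  Let $p$ be odd and $\chi\in\Irr(G)$.
  \begin{enumerate}
  \item[(i)] For each prime $\ell\neq p$ there is a column $c$ such that, with
        $F=K_c(\chi)$, the numbers $\cont(d_{\chi c})$, $\abs{F:K_c}$ and
        $\abs{F:\Q_p(\chi)}$ are prime to $\ell$.
        For every such column, $[\chi]_F$ and $[c]_F$ have the same $\ell$-part,
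        and $m(\chi)_\ell=m(c)_\ell$.
  \item[(ii)] The Schur index $m(\chi)$ is given by~\eqref{eq:formula}.
  \end{enumerate}
\end{thm}
\begin{proof}
  Apply Lemma~\ref{l:matrix}(ii) to $\mathbf D_\ell$ and the Sylow $\ell$-subgroup of
  $\Gamma$. This gives a column $c$ with $\ell\nmid\cont(d_{\chi c})$ such that
  $\Gamma_\chi\cap\Gamma_c$ has $\ell'$-index in both $\Gamma_\chi$ and $\Gamma_c$.
  The rest of~(i) follows from Propositions~\ref{p:order} and~\ref{p:divides}.

  For an arbitrary column $c$, set $F=K_c(\chi)$ and $a=\cont(d_{\chi c})$.
  The term belonging to $c$ in~\eqref{eq:formula} is the order of $a[c]_F$.
  By Proposition~\ref{p:divides} we have $a[c]_F=a[\chi]_F$, so this term divides
  $m(\chi)$. For a column as in~(i), its $\ell$-part is $m(\chi)_\ell$.
  As $m(\chi)$ is prime to $p$, this proves~(ii).
\end{proof}

Note that (i) determines the class $[\chi]$ itself, since restriction to $F$ is
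injective on $\ell$-parts.

\begin{thm}\label{t:rowscols}
  Let $p$ be odd, $B$ a block of $G$, and $q$ a power of a prime $\ell$.
  Then the number of $\chi\in\Irr(B)$ with $m(\chi)_\ell=q$ equals the number of
  columns $c$ of $B$ with $m(c)_\ell=q$.
\end{thm}
\begin{proof}
  Since $B$ has as many characters as columns, we may assume that $q>1$.
  We may also assume that $\ell\neq p$.
  Let $\Delta\leq\Gamma$ be an $\ell$-subgroup and $F=L^\Delta$.
  By Lemma~\ref{l:matrix}(i), the matrix $\mathbf D_\ell^{\Delta}$ is invertible.
  As $\Br(L/F)$ is an $\ell$-group, Proposition~\ref{p:divides} shows that its entry
  at $(\chi,c)$ vanishes unless $[\chi]_F=[c]_F$.
  It also vanishes unless $\chi$ and $c$ lie in the same block.
  The diagonal blocks of an invertible block diagonal matrix are square.
  Hence each function $f_{\Delta,\beta}$ has the same sum over the pairs
  $(\Q_p(\chi),[\chi])$ and over the pairs $(K_c,[c])$ belonging to $B$.
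  Now apply Lemma~\ref{l:invert}.
\end{proof}

\begin{remark}
  Let $G=\mathrm{SL}_2(p^{2n})$.
  There are two classes of $p$-elements $u\neq1$.
  Modulo its normal Sylow $p$-subgroup, $N$ is cyclic of order $2(p-1)$, and $C$
  is the subgroup of order $2$. So $m(c)=2$ for the two columns with $u\neq 1$ and
  $\phi\neq1$, and $m(c)=1$ for all others.
  We recover the known fact that exactly two irreducible characters of $G$ have
  nontrivial Schur index over $\Q_p$, without looking at the character table.
\end{remark}

Let $b$ be the Brauer correspondent of a block $B$ with abelian defect group $D$.
The weight conjecture with group and Galois automorphisms predicts the following.
\begin{itemize}
\item[(W)] There is a bijection $\IBr(B)\to\IBr(b)$ which commutes with every pair
  $(\alpha,\gamma)$ fixing $B$, where $\alpha$ is a group automorphism with
  $D^\alpha=D$ and $\gamma$ is a Galois automorphism over $\Q_p$.
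\end{itemize}
This statement does not mention Schur indices, but it controls them.

\begin{cor}\label{c:abelian}
  Let $p$ be odd, and let $B$ have abelian defect group $D$ and Brauer
  correspondent $b$. Assume \textup{(W)} for the blocks with defect group $D$ of the
  groups $N_G(U)\times\F_p^*$, where $1\neq U\leq D$ is cyclic.
  Then for every prime $\ell$ and every power $q>1$ of $\ell$, the blocks $B$ and
  $b$ have equally many characters $\chi$ with $m(\chi)_\ell=q$.
\end{cor}
\begin{proof}
  By Theorem~\ref{t:rescores}, we may count columns $(u,\phi)$ instead, and only
  those with $u\neq1$ matter.
  Let $U=\langle u\rangle$, and let $\omega\colon N\to\F_p^*\subseteq\Q_p^*$
  describe the action of $N$ on the subgroup of order $p$ of $U$.
  Since $D$ is abelian, $s=\abs{N_\phi:C}$ is prime to $p$.
  The characters $\psi\in\IBr(N)$ over $\phi$ thus form one orbit of length $s$
  under multiplication by $\omega$.
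  The $N$-orbit of $\phi$ gives rise to $\abs{\Aut U}/s$ columns.
  So we may count $G$-classes of pairs $(U,\psi)$ with weight $\abs{\Aut U}/s^2$.
  Both $s$ and $m(c)$ are determined by the stabilizer of $\psi$ in
  $\langle\omega\rangle\times\Gamma$.

  Every block of $N_G(U)$ inducing to $B$ has a conjugate of $D$ containing $U$ as a
  defect group. We may therefore let $U$ run over the $H$-classes of nontrivial
  cyclic subgroups of $D$, where $H=N_G(D)$, and $\psi$ over the Brauer characters
  in those blocks of $N_G(U)$ which have defect group $D$ and induce to $B$.
  The Brauer correspondents of these blocks are the blocks of $N_H(U)$ inducing to
  $b$, and they give the corresponding count for $b$.

  Let $\iota$ be the inclusion character of $\F_p^*$, which is fixed by $\Gamma$.
  The automorphism $(y,z)\mapsto(y,z\,\omega(y))$ of $N_G(U)\times\F_p^*$ fixes $D$,
  and composition with it turns $\psi\times\iota$ into $\psi\omega\times\iota$.
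  Applying (W) to one block in each orbit, we get a bijection between the two sets
  of characters $\psi$ which commutes with $\langle\omega\rangle\times\Gamma$.
  The two counts therefore agree.
\end{proof}

\section{On diagonal bimodules}
From now on, $p$ is any prime. Let $H$ and $H'$ be subgroups of $G$.
A $\Z_pH$-$\Z_pH'$-bimodule is called \textbf{diagonal} if it is a direct summand of
$\Z_p\Omega$ for a finite $H$-$H'$-biset $\Omega$ which is free on either side.
A vertex $\Theta\leq H\times H'$ of an indecomposable diagonal bimodule projects
injectively into both factors.
We call the images its \textbf{left} and \textbf{right vertex}.
They are determined up to conjugacy.
Tensor products of diagonal bimodules are diagonal, and the point stabilizers of a
product of bisets show the following:
\begin{equation}\label{eq:mackey}
  \parbox{0.82\textwidth}{if $X$ has right vertex $Q\leq H$ and $X'$ has left vertex
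  $Q'\leq H$, then a vertex of any indecomposable summand of $X\otimes_{\Z_pH}X'$
  embeds into $Q^h\cap Q'$ for some $h\in H$.}
\end{equation}

Let $\F$ be any field. Let $\cA$ be the $\F$-vector space whose basis consists of the
isomorphism classes of indecomposable diagonal bimodules, for all pairs of
subgroups of $G$. It is a finite dimensional algebra under the tensor product, the
product being zero when the middle groups differ.
By~\eqref{eq:mackey}, the basis elements with vertices of order at most $p^n$ span
an ideal $\cI_n$. In particular, $\cI_0$ is spanned by the projective bimodules.
A central idempotent $f$ of $\Z_pH$ yields an idempotent $[\Z_pHf]$ of $\cA$.
For an $\cA$-module $M$ we set
\[ M(H,f)=M[\Z_pHf],\qquad M(H)=M(H,1). \]

For a $p$-subgroup $Q$, let $\br_Q$ denote the Brauer map, which reduces
coefficients modulo $p$ and deletes the group elements not centralizing $Q$.
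If $Q\leq H$, let $f_Q$ be the central idempotent of $\Z_pN_H(Q)$ lifting $\br_Q(f)$.
For a central idempotent $e$ of $\Z_pG$ and a chain $\sigma$ with last term $P_r$,
let $e_\sigma$ be the central idempotent of $\Z_pG_\sigma$ lifting $\br_{P_r}(e)$.
It is the sum of the blocks of $G_\sigma$ which induce to blocks in $e$~\cite{KR}.

\begin{thm}\label{t:chains}
  Let $M$ be a finite dimensional $\cA$-module with $M\cI_0=0$, and let $e$ be a
  central idempotent of $\Z_pG$. Then
  \[ \sum_\sigma(-1)^{\abs{\sigma}}\dim M(G_\sigma,e_\sigma)=0. \]
\end{thm}
\begin{proof}
  The sum is additive in exact sequences, so we may assume that $M$ is simple.
  Let $n\geq1$ be minimal with $M\cI_n\neq0$.
  Then $M\cI_n=M$, and no nonzero element of $M$ is annihilated by $\cI_n$.
  Throughout the proof, $Q$ denotes a subgroup of order $p^n$.

  For $Q\leq H$, let $M_Q(H)$ be the sum of the spaces $M[X]$, where $X$ runs over
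  the indecomposable diagonal bimodules with right hand group $H$ and right
  vertex $Q$. We claim that
  \begin{equation}\label{eq:direct}
    M(H)=\bigoplus_Q M_Q(H),
  \end{equation}
  where $Q$ runs over representatives of the $H$-classes.
  The summands span $M(H)$ because $M\cI_n=M$ and $M\cI_{n-1}=0$.
  Suppose that $\sum_Q v_Q=0$ with $v_Q\in M_Q(H)$, and let $X'$ be indecomposable
  with left vertex $Q'\leq H$ of order $p^n$.
  By~\eqref{eq:mackey}, $v_Q[X']=0$ unless $Q$ is conjugate to $Q'$.
  As the sum is zero, the one remaining term vanishes too.
  So $\cI_n$ annihilates each $v_Q$, and $v_Q=0$.

  Next, let $N=N_H(Q)$. We show that induction, that is, multiplication by the
  $\Z_pN$-$\Z_pH$-bimodule $\Z_pH$, gives an isomorphism $M_Q(N)\to M_Q(H)$.
  If a vertex $\Theta\leq H'\times H$ projects onto $Q$, then its normalizer lies in
  $H'\times N$. So the Green correspondence matches the indecomposable diagonal
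  bimodules $X$ for $(H',N)$ and $\widehat X$ for $(H',H)$ with right vertex $Q$, and
  \[ [X\otimes_{\Z_pN}\Z_pH]\equiv[\widehat X]\pmod{\cI_{n-1}}. \]
  Thus induction maps $M_Q(N)$ onto $M_Q(H)$.
  By Mackey's formula, the restriction of $X\otimes_{\Z_pN}\Z_pH$ to $H'\times N$ is the
  direct sum of $X$ and of bimodules whose right vertices lie in groups $Q^h\cap N$
  with $h\in H\setminus N$. None of these is conjugate to $Q$ in $N$.
  Hence restriction, followed by the projection to $M_Q(N)$ from~\eqref{eq:direct},
  undoes induction, and induction is injective.

  This isomorphism respects blocks.
  The Brauer quotient $X(\Theta)$ is nonzero~\cite{Br}, and it is a direct summand of
  $\widehat X(\Theta)$ as a module for $C_H(Q)$.
  The idempotents $f_Q$ and $f$ act on these two spaces, respectively, as $\br_Q(f)$.
  A central idempotent acts on an indecomposable bimodule as $0$ or $1$.
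  So $Xf_Q=X$ if and only if $\widehat Xf=\widehat X$, and we obtain
  \[ \dim M(H,f)=\sum_Q\dim M_Q\bigl(N_H(Q)\bigr)\,[\Z_pN_H(Q)f_Q]. \]

  Apply this to $H=G_\sigma$ and $f=e_\sigma$.
  The alternating sum becomes a sum over the $G$-classes of pairs $(\sigma,Q)$ with
  $Q\leq G_\sigma$. Since $(e_\sigma)_Q$ lifts $\br_{P_rQ}(e)$, the term of
  $(\sigma,Q)$ depends, apart from its sign, only on the groups $Q$,
  $G_\sigma\cap N_G(Q)$ and $P_rQ$.
  As $Q\neq1$, there is a largest $i$ with $Q\not\leq P_i$.
  If $i<r$ and $P_{i+1}=P_iQ$, delete $P_{i+1}$ from $\sigma$.
  Otherwise, insert $P_iQ$ after $P_i$.
  This is a $G$-equivariant involution on the set of pairs.
  It changes the sign and preserves the three groups, so the terms cancel.
\end{proof}

\section{Schur indices and chains}
Fix a prime $\ell$, which may be equal to $p$, and let $\F$ be algebraically closed
of characteristic $\ell$. Let $R$ and $R'$ be the $\F$-vector spaces with bases
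\[ \coprod_{H\leq G}\Irr(H)\qquad\text{and}\qquad\coprod_{H\leq G}\IBr(H). \]
Tensoring with a diagonal bimodule is exact, so $R$ and $R'$ are $\cA$-modules, and
the decomposition map $d\colon R\to R'$ is a homomorphism.
Our bimodules are defined over $\Z_p$.
Hence the matrices by which they act are $\Gamma$-invariant, as is the matrix of $d$.

Let $\Delta\leq\Gamma$ be an $\ell$-subgroup.
By Lemma~\ref{l:matrix}(i), passing to the $\Delta$-fixed rows and columns of all
these matrices gives a homomorphism of $\cA$-modules
\[ d(\Delta)\colon R(\Delta)\to R'(\Delta), \]
where $R(\Delta)$ and $R'(\Delta)$ have the $\Delta$-fixed characters as bases.
The action of $\Gamma$ commutes with $\cA$ and with $d(\Delta)$.
For $\beta\in\Br(L^\Delta)$, let $R(\Delta,\beta)$ be spanned by the $\Delta$-fixed
$\chi$ with $[\chi]_{L^\Delta}=\beta$.
This subspace is $\Gamma$-stable, since Galois conjugation preserves Hasse
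invariants.

\begin{lemma}\label{l:modules}
  \begin{enumerate}
  \item[(i)] The kernel and the cokernel of $d(\Delta)$ are annihilated by $\cI_0$.
  \item[(ii)] Each $R(\Delta,\beta)$ is an $\cA$-submodule.
        If $\beta\neq0$, it lies in the kernel of $d(\Delta)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $X$ be a projective $\Z_pH$-$\Z_pH'$-bimodule.
  For every $\kappa H$-module $S$, the module $S\otimes_{\Z_pH}X$ is projective, and so
  lifts uniquely to a projective $\cO H'$-module.
  Taking its character defines a $\Gamma$-equivariant linear map
  $\lambda\colon R'\to R$.
  Both composites of $\lambda$ and $d$ are multiplication by $[X]$.
  By Lemma~\ref{l:matrix}(i), this remains true after passing to the $\Delta$-fixed
  rows and columns. Assertion~(i) follows.

  Set $F=L^\Delta$. Let $X$ be any diagonal $\Z_pH$-$\Z_pH'$-bimodule, and let
  $\chi\in\Irr(H)$ and $\chi'\in\Irr(H')$ have values in $F$, with central
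  idempotents $e_\chi$ and $e_{\chi'}$.
  Let $a$ be the multiplicity of $\chi'$ in $V\otimes_{\Z_pH}X$, where $V$ affords
  $\chi$. Then $e_\chi(F\otimes X)e_{\chi'}$ has dimension $a\chi(1)\chi'(1)$.
  It is a module over the central simple algebra
  $(FHe_\chi)^{\mathrm{op}}\otimes_FFH'e_{\chi'}$ of degree $\chi(1)\chi'(1)$.
  So $a([\chi']_F-[\chi]_F)=0$.
  As $\Br(L/F)$ is an $\ell$-group, $\ell$ divides $a$ unless the two classes agree.
  Thus $R(\Delta,\beta)$ is a submodule.

  Finally, a $\Delta$-fixed $\phi\in\IBr(H)$ can be realized over the residue field of
  $F$, and its projective cover over the valuation ring of $F$.
  The Schur index of $\chi$ over $F$ therefore divides the decomposition number
  $d_{\chi\phi}$. If $[\chi]_F\neq0$, then $\ell$ divides $d_{\chi\phi}$.
\end{proof}

Let $\beta\in\Br(F)$ have $\ell$-power order.
We write $k(B_\sigma,F,\beta)$ for the number of $\chi\in\Irr(B_\sigma)$ with values
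in $F$ such that $[\chi]_F$ has $\ell$-part $\beta$.
We write $l(B_\sigma,F)$ for the number of $\phi\in\IBr(B_\sigma)$ with values in $F$.

\begin{thm}\label{t:main}
  Let $B$ be a $p$-block of a finite group $G$, and let $\ell$ be any prime.
  Let $F\subseteq L$ be such that the $\ell'$-part of $\Gal(L/F)$ is cyclic, and let
  $\beta\in\Br(F)$ have $\ell$-power order. Then
  \[ \sum_\sigma(-1)^{\abs{\sigma}}k(B_\sigma,F,\beta)=
     \begin{cases}
       0&\text{if }\beta\neq0,\\
       \sum_\sigma(-1)^{\abs{\sigma}}\,l(B_\sigma,F)&\text{if }\beta=0.
     \end{cases}\]
\end{thm}
\begin{proof}
  Galois conjugate blocks give the same numbers.
  So we may replace $B$ by the sum of its $\Gamma$-conjugates, which is given by a
  central idempotent $e$ of $\Z_pG$.

  Write $\Gal(L/F)=\Delta\times\langle\gamma\rangle$, where $\Delta$ is an
  $\ell$-group and $\gamma$ has $\ell'$-order.
  Let $M$ be a finite dimensional $\cA$-module with a commuting action of
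  $\langle\gamma\rangle$. Define $\nu(M)$ as the alternating sum, over all $\sigma$,
  of the values at $\gamma$ of the $\ell$-Brauer characters of the spaces
  $M(G_\sigma,e_\sigma)$. Then $\nu$ is additive in exact sequences.
  If $M\cI_0=0$, then $\nu(M)=0$, by Theorem~\ref{t:chains} applied to the
  eigenspaces of $\gamma$.
  When $\gamma$ permutes a basis, the value of the Brauer character is the number
  of its fixed points.

  The field $F'=L^\Delta$ has $\ell'$-degree over $F$, and $\Br(L/F')$ is an
  $\ell$-group. So for $\chi$ with values in $F$, the $\ell$-part of $[\chi]_F$ is
  $\beta$ if and only if $[\chi]_{F'}=\beta_{F'}$.
  The left hand side of the assertion is therefore $\nu(R(\Delta,\beta_{F'}))$.
  By Lemma~\ref{l:modules}, we have $\nu(R(\Delta,\beta'))=0$ for every
  $\beta'\neq0$, which settles the case $\beta\neq0$. The same lemma then yields
  \[ \nu(R(\Delta,0))=\nu(R(\Delta))=\nu(R'(\Delta)), \]
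  and this is the case $\beta=0$.
\end{proof}

\begin{cor}\label{c:index}
  Equation~\eqref{eq:main} holds for every block $B$, every prime $\ell$ and every
  power $q>1$ of $\ell$.
\end{cor}
\begin{proof}
  Apply Theorem~\ref{t:main} to the fixed fields of the $\ell$-subgroups of $\Gamma$,
  and use Lemma~\ref{l:invert}.
\end{proof}

By Kn\"orr and Robinson~\cite{KR}, the blockwise weight conjecture is equivalent to
the vanishing of $\sum_\sigma(-1)^{\abs{\sigma}}\abs{\Irr(B_\sigma)}$ for all blocks
of positive defect. The recent preprint~\cite{OA} gives a proof of that conjecture.
With this input, which is used nowhere else in this paper, \eqref{eq:main} also holds
for $q=1$ when $B$ has positive defect.

The blockwise Galois weight conjecture of Navarro and Turull asks for a bijection
between the irreducible Brauer characters and the classes of weights of a block
which commutes with the Galois automorphisms over $\Q_p$ fixing the block.
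Huang and Y\i lmaz~\cite[Theorem~1.4]{HY} showed that it is equivalent to the
vanishing of $\sum_\sigma(-1)^{\abs{\sigma}}l(B_\sigma,F)$ for all $F$ and all blocks
of positive defect of all finite groups.

\begin{cor}\label{c:two}
  Let $p=2$. Then \eqref{eq:turull} holds for every block whenever $K/\Q_2$ is
  ramified or $m\neq1$. It holds for all $K$ and $m$ and all $2$-blocks of positive
  defect if and only if the blockwise Galois weight conjecture holds for $p=2$.
\end{cor}
\begin{proof}
  Here the odd part of $\Gamma$ is cyclic and all classes $[\chi]$ have order at most
  $2$. So Theorem~\ref{t:main} applies with $\ell=2$ to every $F$.
  For $\alpha\in\Br(K)$, let $n(K,\alpha)$ be the alternating sum of the numbers of
  $\chi\in\Irr(B_\sigma)$ with $\Q_2(\chi)=K$ and $[\chi]=\alpha$.
  If $\alpha=0$, subtract from it the alternating sum of the numbers of
  $\phi\in\IBr(B_\sigma)$ with $\Q_2(\phi)=K$.
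  The theorem says that for all $F$ and $\beta$, the sum of the $n(K,\alpha)$ with
  $K\subseteq F$ and $\alpha_F=\beta$ is zero.
  By induction on $\abs{K:\Q_2}$, all $n(K,\alpha)$ vanish.
  Since the fields $\Q_2(\phi)$ are unramified, the first assertion follows.
  The second follows from the result of Huang and Y\i lmaz.
\end{proof}

\begin{remark}
  We do not know whether, in Theorem~\ref{t:rowscols} and Corollary~\ref{c:index},
  one can prescribe $m(\chi)$ itself when $p-1$ has several prime divisors.
  Divisibility as in Proposition~\ref{p:divides} cannot show this.
  Give the rows of the invertible integer matrix
  $\left(\begin{smallmatrix}2&3\\3&4\end{smallmatrix}\right)$ the invariants $0$ and
  $\frac16$, and its columns the invariants $\frac12$ and $\frac23$.
  Each entry annihilates the difference of the corresponding invariants, but the
  orders are $1,6$ for the rows and $2,3$ for the columns.
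\end{remark}

\makeatletter
\expandafter\ifx\csname r@t:rowscols\endcsname\relax\else
\immediate\write\@auxout{\string\newlabel{t:rescores}{\csname r@t:rowscols\endcsname}}
\fi
\makeatother

\end{document}
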